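\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[teo]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\Fac}{\mathrm{Fac}}

\title{A short construction of finite 2-orbit polytopes\\ of every symmetry type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An abstract polytope of rank $n$ with two flag orbits has one of $2^n-1$
symmetry types. Moch\'an showed that, for $n\geq 3$, at least $n^2-n+1$ of
these are realized by finite polytopes. We give a short elementary proof
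that all of them are. The construction places the factors of a cycle of
prime length along a figure eight in a cube graph, and it is the same for
every type, including the chiral one. With one additional step, the method
shows that every finite premaniplex of rank at least 3 is the symmetry type
graph of a finite polytope.
\end{abstract}

\section{Introduction}\label{s:intro}

The most symmetric abstract polytopes are the \emph{regular} ones, whose
automorphism group is transitive on flags~\cite{ARP}. Next come the
\emph{2-orbit polytopes}, whose structure is studied in~\cite{HS}. A 2-orbit
polytope of rank $n$ has \emph{symmetry type} $2^n_I$, where
$I\subsetneq\{0,\dots,n-1\}$ is the set of those $i$ for which $i$-adjacent
flags share an orbit. The basic existence question asks which sets $I$ occur.

For $I=\emptyset$, the \emph{chiral} case, Pellicer~\cite{Pel} found examples
in all ranks $n\geq 3$. Pellicer, Poto\v{c}nik and Toledo~\cite{PPT} realized
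every type by a finite maniplex, which need not come from a polytope.
Moch\'an~\cite{Moc} tested these maniplexes against the intersection
conditions of~\cite{HM}, and proved that suitable choices give polytopes when
the complement of $I$ is $\{0,n-1\}$. Together with Pellicer's theorem and
known extensions, this gave his main theorem: for $n\geq3$ there is a finite
polytope of type $2^n_I$ whenever the complement of $I$ has one or two
elements or is an interval. Recently Piedade and Tranchida~\cite{PT} used
acylindrically hyperbolic groups to obtain infinite polytopes of every type,
and they record the finite case as open. For arbitrary symmetry type graphs
(see~\cite[Problem~12]{CP} and~\cite[Question~1]{HM}), Lek\v{s}e~\cite{Lek}
constructed finite maniplexes in ranks 3 and 4, using a lifting theorem of
Poto\v{c}nik and Spiga~\cite{PS}.

In this paper we prove that there is a finite polytope of type $2^n_I$ for
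all $n\geq 3$ and all $I$ (Theorem~\ref{t:main}). This contains Moch\'an's
theorem. We start from a regular polytope and destroy the unwanted symmetry
by passing to a cover with the same facets. Polytopality then takes a few
lines, and no intersection of voltage groups has to be computed. Beyond the
basic correspondence between polytopes and their flag graphs, the only result
we quote is the standard characterization of these graphs
(Theorem~\ref{t:GH}). In particular we do not assume the existence of 2-orbit
maniplexes, of 2-orbit polyhedra or of chiral polytopes.

Several ingredients are borrowed. The construction $\hat2^\Q$ is dual to one
of Danzer~\cite{Dan}. Iterating it to get a regular cover of $2^n_I$ is the
starting point of both~\cite{PPT} and~\cite{Moc}. Lemma~\ref{l:fold} is a
variant of the quotient criterion~\cite[Theorem~2E17]{ARP}; compare also the
Cayley extensions of~\cite{CMM}. Controlling symmetry through covers of an
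auxiliary graph is the strategy of~\cite{Lek}, following~\cite{PS}.
Permutation voltages are due to Gross and Tucker~\cite{GT}, and ruling out an
automorphism by comparing orders of permutations is a familiar device for
chiral polytopes (see~\cite{Pel}). What shortens the proof is the combination
of these with the voltage assignment of Section~\ref{s:type}.

Section~\ref{s:basic} fixes the terminology and Section~\ref{s:fold} gives
our test for polytopality. Section~\ref{s:two} describes the regular
polytopes we start from. We construct the covers in Section~\ref{s:type} and
finish the proof in Section~\ref{s:poly}. Section~\ref{s:more}, which is not
needed for 2-orbit polytopes, treats any finite number of orbits.

\section{Basic concepts}\label{s:basic}

All groups act on the right. We write $[k,m]=\{k,k+1,\dots,m\}$, which is
empty if $k>m$. Let
\[
 W_n=\langle r_0,\dots,r_{n-1}\mid r_i^2=1,\ \ r_ir_j=r_jr_i
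 \text{ for } |i-j|>1\rangle .
\]
We call its elements \emph{words}, and we put
$W_{[k,m]}=\langle r_i: i\in[k,m]\rangle$.

An \emph{$n$-premaniplex} is a non-empty \emph{finite} set, whose elements
are called \emph{flags}, with a transitive action of $W_n$. We view it as a
connected graph in which an edge of color $i$ joins $\Phi$ to $\Phi r_i$. It
is a \emph{maniplex} if $\Phi,\Phi r_0,\dots,\Phi r_{n-1}$ are distinct for
every flag $\Phi$. Its \emph{facets} are the orbits of $W_{[0,n-2]}$, and
$\Fac(\Phi)$ is the facet containing $\Phi$.

A \emph{covering} is a map between $n$-premaniplexes that commutes with the
action of $W_n$; it is necessarily onto. An \emph{automorphism} is a covering
from a premaniplex to itself, and it is determined by the image of one flag.
The flag orbits of the automorphism group, with the induced action of $W_n$,
form the \emph{symmetry type graph}. A premaniplex with a single orbit is
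\emph{regular}. Since words commute with automorphisms, \emph{a word that
fixes one flag of a regular premaniplex fixes all of them}.

For $I\subsetneq[0,n-1]$, the premaniplex $2^n_I$ is the set $\Z_2$, on which
$r_i$ acts by adding $0$ if $i\in I$ and by adding $1$ otherwise.

The flags of a finite abstract $n$-polytope (see~\cite{ARP}) form a maniplex,
its \emph{flag graph}, in which $r_i$ sends each flag to its $i$-adjacent
flag. The polytope and its flag graph have the same automorphisms, and hence
the same symmetry type graph. A maniplex isomorphic to a flag graph is called
\emph{polytopal}.

The \emph{facet graph} of a maniplex is the simple graph on its facets in
which two distinct facets are adjacent if an edge of color $n-1$ joins them.
A \emph{closed trail} is a closed walk of positive length that repeats no
edge. An automorphism \emph{preserves} a trail if it maps the edge set of the
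trail onto itself.

\section{Foldings and intersection properties}\label{s:fold}

Garza-Vargas and Hubard characterized flag graphs by the following
\emph{weak path intersection property}.

\begin{teo}[{\cite[Section~5]{GH}}]\label{t:GH}
An $n$-maniplex is polytopal if and only if
\begin{equation}\label{e:int}
 \Phi W_{[0,m]}\cap\Phi W_{[k,n-1]}=\Phi W_{[k,m]}
\end{equation}
for every flag $\Phi$ and all $k,m\in[0,n-1]$.
\end{teo}

\begin{Def}
An $n$-premaniplex $\M$ \emph{folds onto} an $(n-1)$-maniplex $\Q$ if
$r_{n-1}$ fixes no flag of $\M$ and there is a map $\pi:\M\to\Q$, injective
on each facet of $\M$, such that for every flag $\Phi$
\[
 \pi(\Phi r_i)=\pi(\Phi)r_i\quad(i<n-1),\qquad \pi(\Phi r_{n-1})=\pi(\Phi).
\]
\end{Def}

\begin{lema}\label{l:fold}
A premaniplex that folds onto a polytopal maniplex is a polytopal maniplex.
\end{lema}

\begin{proof}
The flags $\Phi,\Phi r_0,\dots,\Phi r_{n-2}$ have distinct images under
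$\pi$, while $\Phi r_{n-1}$ differs from $\Phi$ and has the same image. So
$\M$ is a maniplex.

In~\eqref{e:int} the inclusion $\supseteq$ and the case $m=n-1$ are clear.
Let $m<n-1$ and let $\Psi$ belong to the left side. Then
\[
 \pi(\Psi)\in\pi(\Phi)W_{[0,m]}\cap\pi(\Phi)W_{[k,n-2]}=\pi(\Phi)W_{[k,m]},
\]
where the equality is trivial if $k=n-1$ and is Theorem~\ref{t:GH} for $\Q$
otherwise. Thus $\pi(\Psi)=\pi(\Phi u)$ for some $u\in W_{[k,m]}$. Both
$\Psi$ and $\Phi u$ lie in $\Fac(\Phi)$, so $\Psi=\Phi u$.
\end{proof}

\section{The construction $\hat2^\Q$}\label{s:two}

Call a maniplex \emph{admissible} if it is regular and polytopal, it has at
least five facets, and only the identity automorphism fixes every facet. The
flag graph of a polygon with at least five sides is admissible.

Let $\Q$ be an admissible $(n-1)$-maniplex. Identify its facets with the
numbers $1,\dots,d$, and let $e_1,\dots,e_d$ be the standard basis of
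$\Z_2^d$. Then $\hat2^\Q$ is the set $\Q\times\Z_2^d$ with
\[
 (\phi,v)r_i=(\phi r_i,v)\quad(i<n-1),\qquad
 (\phi,v)r_{n-1}=(\phi,v+e_{\Fac(\phi)}).
\]
This is an action of $W_n$, because $r_0,\dots,r_{n-3}$ preserve each facet
of $\Q$. The facets of $\hat2^\Q$ are the sets $\Q\times\{v\}$, and the facet
graph is the cube graph on $\Z_2^d$. In particular the action is transitive.

\begin{lema}\label{l:adm}
The premaniplex $\hat2^\Q$ folds onto $\Q$ and is admissible.
\end{lema}

\begin{proof}
The first projection is a folding, so Lemma~\ref{l:fold} gives polytopality.
An automorphism $\alpha$ of $\Q$ acts linearly on $\Z_2^d$ by
$e_j\alpha=e_{j\alpha}$. The maps
\begin{equation}\label{e:aut}
 (\phi,v)\mapsto(\phi\alpha,\ v\alpha+t),\qquad t\in\Z_2^d,
\end{equation}
are automorphisms of $\hat2^\Q$, and they take a given flag to every flag.
Hence $\hat2^\Q$ is regular and has no other automorphisms. If~\eqref{e:aut}
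fixes all $2^d$ facets, then $t=0$ and $\alpha$ fixes every facet of $\Q$, so
$\alpha=1$.
\end{proof}

Let $\M_2$ be the flag graph of the hexagon, and let
$\M_n=\hat2^{\M_{n-1}}$ for $n\geq3$. All these maniplexes are admissible.

\begin{lema}\label{l:cover}
The maniplex $\M_n$ covers $2^n_I$ for every $I\subsetneq[0,n-1]$.
\end{lema}

\begin{proof}
Given any $\varepsilon_0,\dots,\varepsilon_{n-1}\in\Z_2$, we find
$f_n:\M_n\to\Z_2$ with $f_n(\Phi r_i)=f_n(\Phi)+\varepsilon_i$. For $n=2$ such
a map exists because $\M_2$ is a cycle with six edges of each color. For
$n>2$ put $f_n(\phi,v)=f_{n-1}(\phi)+\varepsilon_{n-1}(v_1+\dots+v_d)$.
\end{proof}

Now we draw the figure eight. In the facet graph of $\hat2^\Q$, let $A$ and
$B$ be the closed walks that start at $0$ and take the steps
\[
 A:\ e_1,e_2,\dots,e_d,e_1,e_2,\dots,e_d,\qquad\qquad B:\ e_2,e_3,e_2,e_3.
\]

\begin{lema}\label{l:eight}
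The walks $A$ and $B$ are cycles that meet only at $0$. No non-trivial
automorphism of $\hat2^\Q$ preserves the closed trail $AB$.
\end{lema}

\begin{proof}
The non-zero vertices of $A$ have supports
$[1,1],\dots,[1,d],[2,d],\dots,[d,d]$, and those of $B$ have supports
$\{2\},\{2,3\},\{3\}$. This proves the first claim.

Suppose that~\eqref{e:aut} preserves $AB$. It fixes $0$, the only vertex of
degree four in $AB$, so $t=0$. It preserves each of $A$ and $B$, as their
lengths differ. If it reversed $A$, then $j\alpha=d+1-j$ for all $j$, and it
would not preserve $B$, because $2\alpha=d-1\geq4$. So it fixes every vertex
of $A$. Then $j\alpha=j$ for all $j$, and $\alpha=1$.
\end{proof}

\section{Covers with a prescribed symmetry type}\label{s:type}

In this section $\p$ is a regular $n$-maniplex, $f:\p\to\X$ is a covering of
a premaniplex $\X$, $\Phi_0$ is a flag of $\p$, and $x_0=f(\Phi_0)$. We are
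also given a closed trail $C=F_0F_1\cdots F_\ell$ in the facet graph of $\p$,
with $F_0=F_\ell=\Fac(\Phi_0)$, such that
\begin{equation}\label{e:mark}
 f(\Phi_0\gamma)=x_0\quad
 \text{for every automorphism $\gamma$ of $\p$ that preserves $C$.}
\end{equation}
This certainly holds if only the identity preserves $C$.

Choose a prime $p>\ell$. The product $(1\ 2)(2\ 3)\cdots(p-1\ \ p)$ is a
$p$-cycle. Cut it into $\ell$ non-empty blocks of consecutive factors, so
that it reads $\sigma_1\sigma_2\cdots\sigma_\ell$. Assign \emph{voltages} to
ordered pairs of facets by
\[
 \xi(F_{j-1},F_j)=\sigma_j,\qquad \xi(F_j,F_{j-1})=\sigma_j^{-1}
 \qquad(1\leq j\leq\ell),
\]
and $\xi(F,G)=1$ for all other pairs. There is no conflict, since $C$ repeats
no edge. On the set $Y=\p\times[1,p]$ define
\begin{align*}
 (\Phi,z)r_i&=(\Phi r_i,\ z)\qquad(i<n-1),\\
 (\Phi,z)r_{n-1}&=\bigl(\Phi r_{n-1},\ z\,\xi(\Fac(\Phi),\Fac(\Phi r_{n-1}))\bigr).
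\end{align*}
This is an action of $W_n$, not necessarily transitive. Indeed, $r_{n-1}^2$
acts trivially because opposite pairs have inverse voltages. Also $r_{n-1}$
commutes with $r_i$ for $i\leq n-3$, because replacing $\Phi$ by $\Phi r_i$
changes neither $\Fac(\Phi)$ nor $\Fac(\Phi r_{n-1})$.

The sets $Y_x=f^{-1}(x)\times[1,p]$, for $x\in\X$, partition $Y$, and
$Y_xu=Y_{xu}$ for every word $u$. The purpose of the voltages is to single
out one of these sets.

\begin{lema}\label{l:word}
There is a word $w$ that moves a point of $Y_{x_0}$ and fixes every point of
$Y\setminus Y_{x_0}$.
\end{lema}

\begin{proof}
Since facets are connected, there is a closed walk in $\p$ based at $\Phi_0$
with exactly $\ell$ steps of color $n-1$, the $j$th of which goes from
$F_{j-1}$ to $F_j$. Let $c$ be the word spelled by its colors, and let
$w=c^{(p-1)!}$.

Every flag of $\p$ is $\Phi_0\gamma$ for some automorphism $\gamma$. Read
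from that flag, $c$ follows the image of our closed walk under $\gamma$.
Therefore
\[
 (\Phi_0\gamma,z)c=(\Phi_0\gamma,z\tau_\gamma),\qquad\text{where }
 \tau_\gamma=\xi(F_0\gamma,F_1\gamma)\cdots\xi(F_{\ell-1}\gamma,F_\ell\gamma).
\]
For $\gamma=1$ we get the $p$-cycle $\sigma_1\cdots\sigma_\ell$. Since $p$
does not divide $(p-1)!$, the word $w$ moves $(\Phi_0,1)$.

Now suppose that $f(\Phi_0\gamma)\neq x_0$. The trails $C\gamma$ and $C$ have
equally many edges, but by~\eqref{e:mark} not the same ones. So $C\gamma$
misses an edge $F_{j-1}F_j$ of $C$. Let $(i\ \ i+1)$ be a factor in the block
$\sigma_j$. All the other blocks preserve the set $[1,i]$, and hence so does
$\tau_\gamma$. Thus every cycle of $\tau_\gamma$ is shorter than $p$, and
$\tau_\gamma^{(p-1)!}=1$.
\end{proof}

Next we take the usual Galois closure of $Y$ over $\X$. Write the points of
$Y_{x_0}$ in a list $(y_1,\dots,y_s)$, each one once. Let $\Li$ be the orbit
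of this list under the entrywise action of $W_n$ on the finite set $Y^s$.
Then $\Li$ is a premaniplex. Each of its flags $\lambda$ lists all the points
of a single set $Y_x$, and putting $g(\lambda)=x$ defines a covering
$g:\Li\to\X$.

\begin{prop}\label{p:type}
The symmetry type graph of $\Li$ is isomorphic to $\X$.
\end{prop}

\begin{proof}
It suffices to show that the flag orbits of $\Li$ are the fibers of $g$.

If $g(\lambda)=g(\mu)$, then some permutation of the $s$ positions takes
$\lambda$ to $\mu$. It commutes with the action of $W_n$ on $Y^s$, so it
restricts to an automorphism of $\Li=\lambda W_n=\mu W_n$.

Conversely, let an automorphism take $\lambda$ to $\mu$. By
Lemma~\ref{l:word}, the flags of $\Li$ moved by $w$ are exactly those in
$g^{-1}(x_0)$. Choose a word $u$ with $g(\lambda)u=x_0$. Then $w$ moves
$\lambda u$, so it also moves the image $\mu u$ of that flag. Hence
$g(\mu)u=x_0$, and $g(\mu)=g(\lambda)$.
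\end{proof}

\section{Polytopality}\label{s:poly}

We keep the notation of Section~\ref{s:type}. The voltages affect only the
color $n-1$, and this is all that polytopality requires.

\begin{prop}\label{p:poly}
If $\p$ folds onto a polytopal maniplex $\Q$, then $\Li$ is a polytopal
maniplex.
\end{prop}

\begin{proof}
Let $\pi:\p\to\Q$ be the folding. Let $h:\Li\to\p$ send a list to the
$\p$-coordinate of its first entry. This is a covering, so $r_{n-1}$ fixes no
flag of $\Li$. By Lemma~\ref{l:fold} it remains to show that $\pi\circ h$ is
injective on facets.

Suppose that $\pi(h(\lambda u))=\pi(h(\lambda))$ with $u\in W_{[0,n-2]}$.
Since $\pi$ is injective on facets, $u$ fixes $h(\lambda)$. By regularity it
fixes every flag of $\p$. Being a word in $r_0,\dots,r_{n-2}$, it then fixes
every point of $Y$. So $\lambda u=\lambda$.
\end{proof}

\begin{teo}\label{t:main}
For every $n\geq3$ and every $I\subsetneq[0,n-1]$ there is a finite abstract
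$n$-polytope with symmetry type graph $2^n_I$.
\end{teo}

\begin{proof}
Let $\p=\M_n$ and $\X=2^n_I$. By Lemmas~\ref{l:adm} and~\ref{l:cover}, $\p$
is regular, folds onto the polytopal maniplex $\M_{n-1}$, and covers $\X$.
Take $C=AB$ and any flag $\Phi_0$ in the facet $0$. Then~\eqref{e:mark} holds
by Lemma~\ref{l:eight}. By Propositions~\ref{p:type} and~\ref{p:poly}, $\Li$
is the flag graph of the required polytope.
\end{proof}

\section{More than two orbits}\label{s:more}

Propositions~\ref{p:type} and~\ref{p:poly} put no restriction on $\X$. To
apply them to an arbitrary premaniplex we only need a suitable regular cover
and a trail in it. We build the cover one rank at a time, following an idea
of Monson and Schulte~\cite{MS}.

\begin{teo}\label{t:all}
Every finite premaniplex $\X$ of rank $n\geq3$ is the symmetry type graph of
a finite abstract polytope.
\end{teo}

\begin{proof}
Let $N=|\X|!$, so that the $N$th power of any word acts trivially on $\X$.

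\medskip\noindent\emph{The regular cover.}
For $2\leq k\leq n$ we construct an admissible $k$-maniplex $\p_k$ such that
every word in $r_0,\dots,r_{k-1}$ acting trivially on $\p_k$ acts trivially
on $\X$. For $\p_2$ take the flag graph of the $6N$-gon; the words acting
trivially on it are the powers of $(r_0r_1)^{6N}$.

Let $k\geq3$, and let $\Q=\p_{k-1}$ have facets $1,\dots,d$. Define
permutations $\theta_1,\dots,\theta_d$ of $\Z_{2N}$ by
\[
 \theta_1=\theta_2:z\mapsto-z,\qquad \theta_3=\theta_4:z\mapsto1-z,\qquad
 \theta_j=1\quad(j\geq5).
\]
As in Section~\ref{s:two}, $W_k$ acts on $Z=\Q\times\Z_{2N}$ by
$(\phi,z)r_i=(\phi r_i,z)$ for $i<k-1$ and
$(\phi,z)r_{k-1}=(\phi,z\theta_{\Fac(\phi)})$. Let $\p_k$ be the permutation
group that $W_k$ induces on the disjoint union
\[
 \hat2^\Q\sqcup Z\sqcup\X .
\]
Right multiplication makes $\p_k$ a premaniplex, and left multiplications
show that it is regular. A word acting trivially on $\p_k$ acts trivially on
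$\X$.

Fix a flag $\phi_0$ of $\Q$. Evaluation at $(\phi_0,0)$ is a covering
$q:\p_k\to\hat2^\Q$. A word in $W_{[0,k-2]}$ that fixes a flag of $\hat2^\Q$
acts trivially on $\Q$, and therefore on all three parts of the union. So $q$
is injective on facets. It follows that $\p_k$ folds onto $\Q$ and is
polytopal. It has at least $2^d$ facets.

Each automorphism $\gamma$ of $\p_k$ induces an automorphism $\bar\gamma$ of
$\hat2^\Q$ with $q(\Phi\gamma)=q(\Phi)\bar\gamma$: by regularity we can
arrange this for one flag, and then it holds for all. If $\gamma$ fixes every
facet, then so does $\bar\gamma$. In that case $\bar\gamma=1$, and $\gamma=1$
because $q$ is injective on facets. Thus $\p_k$ is admissible.

\medskip\noindent\emph{The trail.}
From now on $k=n$. Let $\p=\p_n$, let $\Phi_0$ be its identity element, and
let $f:\p\to\X$ be evaluation at a flag $x_0$ of $\X$. Let $a$ and $b$ be the
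words of closed walks in $\hat2^\Q$, based at $(\phi_0,0)$, that follow $A$
and $B$ as in the proof of Lemma~\ref{l:word}. In $Z$ we have
\begin{equation}\label{e:ab}
\begin{aligned}
 (\phi_0,z)a&=(\phi_0,z(\theta_1\cdots\theta_d)^2)=(\phi_0,z),\\
 (\phi_0,z)b&=(\phi_0,z(\theta_2\theta_3)^2)=(\phi_0,z+2).
\end{aligned}
\end{equation}

The map $q$ takes each facet $F$ of $\p$ isomorphically onto some
$\Q\times\{v\}$. The flags of $F$ that lie over the facet $j$ of $\Q$ form
one orbit of $W_{[0,n-3]}$. This group commutes with $r_{n-1}$, so $r_{n-1}$
sends all these flags into a single facet. Hence $F$ has exactly one neighbor
over each $v+e_j$, and the preimages of $A$ and $B$ in the facet graph of
$\p$ are disjoint unions of cycles.

Let $\tilde A$ and $\tilde B$ be the cycles over $A$ and $B$ that pass
through $\Fac(\Phi_0)$. They are traced by reading $a$, respectively $b$,
repeatedly from $\Phi_0$. So their vertices over $0$ are the facets of the
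flags $\Phi_0a^i$, respectively $\Phi_0b^j$. They have no common edge, so
$C=\tilde A\tilde B$ is a closed trail.

Suppose that $\gamma$ preserves $C$. Then $\bar\gamma$ preserves $AB$, and
$\bar\gamma=1$ by Lemma~\ref{l:eight}. Therefore $\gamma$ preserves each of
$\tilde A$ and $\tilde B$, and $\Phi_0\gamma$ is a flag over $(\phi_0,0)$
whose facet lies on both cycles. Since $q$ is injective on facets,
\[
 \Phi_0\gamma=\Phi_0a^i=\Phi_0b^j\qquad\text{for some } i,j.
\]
So $a^i$ and $b^j$ act in the same way on $Z$, and~\eqref{e:ab} shows that
$N$ divides $j$. Consequently $f(\Phi_0\gamma)=x_0b^j=x_0$. This
proves~\eqref{e:mark}, and Propositions~\ref{p:type} and~\ref{p:poly} give
the polytope.
\end{proof}

\end{document}
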